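\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bfa}{{\boldsymbol a}}\newcommand{\bfb}{{\boldsymbol b}}
\newcommand{\bfc}{{\boldsymbol c}}\newcommand{\bfg}{{\boldsymbol g}}
\newcommand{\bfu}{{\boldsymbol u}}\newcommand{\bfv}{{\boldsymbol v}}
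\newcommand{\bfw}{{\boldsymbol w}}\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}\newcommand{\bfB}{{\boldsymbol B}}
\newcommand{\bfE}{{\boldsymbol E}}\newcommand{\bfI}{{\boldsymbol I}}
\newcommand{\bfQ}{{\boldsymbol Q}}\newcommand{\bfT}{{\boldsymbol T}}
\newcommand{\bfU}{{\boldsymbol U}}\newcommand{\bfeta}{{\boldsymbol \eta}}
\newcommand{\bfphi}{{\boldsymbol \phi}}\newcommand{\bfpsi}{{\boldsymbol \psi}}
\newcommand{\bfSigma}{{\boldsymbol \Sigma}}

\title{Optimality of Gradient-MUSIC at the Sharp Separation Threshold\\ and in the Super-Resolution Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient-MUSIC estimates the frequencies and amplitudes of a nonharmonic Fourier sum from $2m-1$ noisy samples. Fannjiang, Li, and Liao proved that it is minimax optimal when the frequencies are $8\pi/m$ apart and the amplitudes have dynamic range at most $10$. We remove both assumptions. Optimality holds under separation $2\pi\beta/m$ for every $\beta>1$, while recovery is impossible at $\beta=1$. We also determine the exact order at which the MUSIC landscape degenerates as $\beta\downarrow1$, which is $(\beta-1)\sqrt{\log(1/(\beta-1))}$. With a rescaled gradient step, optimality extends below the Rayleigh length. For clumps of at most $\lambda$ frequencies, minimum separation $\Delta$, and noise of size $\epsilon\lesssim(m\Delta)^{2\lambda-1}$, the frequency and amplitude errors are at most $C\epsilon m^{-1}(m\Delta)^{2-2\lambda}$ and $C\epsilon(m\Delta)^{1-2\lambda}$, where $C$ does not depend on the number of clumps. These results follow from one theorem, which applies to every set of fewer than $m$ frequencies and gives each frequency its own error bound. For real amplitudes we prove a matching lower bound for each frequency of each configuration.
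\end{abstract}

\noindent{\bf 2020 Math Subject Classification:} 42A05, 42A10, 90C26, 94A12

\section{Introduction}

\subsection{Motivation}

In spectral estimation one observes
\begin{equation}\label{eq:model}
\tilde y_k=y_k+\eta_k,\qquad y_k=\sum_{j=1}^s a_je^{ikx_j},\qquad |k|\le m-1,
\end{equation}
and wishes to recover the distinct frequencies $\bfx=\{x_j\}\subset\T:=\R/2\pi\Z$ and the nonzero complex amplitudes $\bfa=\{a_j\}$. The MUSIC algorithm \cite{Schmidt} estimates a subspace from the data and looks for the smallest local minima of an associated landscape function of one variable. Gradient-MUSIC, introduced by Fannjiang, Li, and Liao \cite{FLL}, finds these minima by a coarse scan followed by gradient descent.

The main theorem of \cite{FLL} assumes that the minimum separation $\Delta$ is at least $8\pi/m$ and that $a_{\max}\le10a_{\min}$. For small noise of size $\epsilon$, it gives the minimax frequency and amplitude errors $C\epsilon/(a_{\min}m)$ and $C\epsilon$. Its proof compares the landscape with a Fej\'er kernel, and the authors report that this comparison stops working near $\Delta=3.45\cdot2\pi/m$. They also raise the question of whether any algorithm attains the minimax rates of \cite{BGY} for clustered frequencies, simultaneously in $m$, $\Delta$, and $\epsilon$. This paper finds the exact separation threshold and answers that question.

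\subsection{Our approach and contributions}

Throughout, $\epsilon$ is an upper bound for $\|T(\bfeta)\|_2/m$, where $T(\bfeta)$ is the Toeplitz matrix of the noise. For example, $\epsilon=2\|\bfeta\|_p/m^{1/p}$ is admissible.

\begin{enumerate}[(a)]
\item {\it Sharp separation.} The conclusions of \cite{FLL} hold, with constants depending on $\beta$, whenever $\Delta\ge2\pi\beta/m$ and $\beta>1$. No restriction on the dynamic range is needed. The range of $\beta$ cannot be enlarged.

\item {\it Sharp landscape theorem.} Let $\tau=1-1/\beta$ and $\kappa=\tau\sqrt{\log(e/\tau)}$. Under the same separation, a subspace error $\vartheta\le c\kappa$ leads to a frequency error of at most $C\vartheta/(\kappa m)$, with universal $c$ and $C$. Both occurrences of $\kappa$ are optimal for every $\beta>1$.

\item {\it Arbitrary configurations.} Without any separation assumption, and for noise below the natural resolution threshold,
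\[
|\hat x_j-x_j|\le\frac{C\epsilon}{m|a_j|\omega_j^2},\qquad \omega_j:=\prod_{k\ne j}\min\{1,m|x_j-x_k|\}.
\]
Here $C$ depends only on the local density of $\bfx$. For real amplitudes, no method improves on this for any $\bfx$ and $j$. The amplitudes are recovered at the minimax rate as well.

\item {\it White noise.} Under a slightly stronger noise condition, each frequency is recovered at the rate $m^{-3/2}$, without the factor $\sqrt{\log m}$ in \cite{FLL}.
\end{enumerate}

We do not approximate the landscape by a fixed kernel. We bound it from below by constructing band-limited functions that vanish on $\bfx$, and we control its local shape by a Harnack inequality. Near a clump, the perturbed landscape is then shown to be convex close to each frequency and log-concave elsewhere, which leaves no room for spurious minima.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
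\begin{tabular}{|l|l|l|l|}\hline
{\bf Reference}&{\bf Method}&{\bf Geometry}&{\bf Frequency error}\\\hline
\cite{FLL}&Gradient-MUSIC&$\Delta\ge8\pi/m$&$\epsilon/(a_{\min}m)$\\
\cite{HuberLi}&Root-MUSIC&$\Delta\ge2\pi\beta/m$, large $\beta\ge4$&$\epsilon/(a_{\min}m)$\\
Theorem \ref{thm:det}&Gradient-MUSIC&$\Delta\ge2\pi\beta/m$, any $\beta>1$&$\epsilon/(|a_j|m)$\\\hline
\cite{HuangLiu}&ESPRIT&clumps $10\pi\lambda/(m-1)$ apart&$s^2\epsilon(m\Delta)^{2-2\lambda}/a_{\min}$\\
Theorem \ref{thm:det}&Gradient-MUSIC&clumps $2\pi\beta\lambda/m$ apart, any $\beta>1$&$\epsilon(m\Delta)^{2-2\lambda}/(|a_j|m)$\\\hline
\end{tabular}
\caption{Error bounds, up to constants depending on $\lambda$ and $\beta$. In the last two rows, each clump has at most $\lambda$ frequencies and $m\Delta\le1$.}
\label{tab:compare}
\end{table}

\subsection{Discussion and consequences}\label{sec:discussion}

{\bf The threshold $2\pi/m$.} Take $m$ equally spaced frequencies with equal amplitudes. Then $\Delta=2\pi/m$ and $y_k=0$ for $0<|k|<m$, so rotating $\bfx$ does not change the data. At $\beta=1$, no method recovers the frequencies even without noise. When $\lambda$ divides $m$, the same example shows that $\beta>1$ is necessary in Definition \ref{def:regular} below.

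{\bf What is not proved.} Our constants are effective, but unlike \cite{FLL} we do not give numerical values. The dependence on $\beta$ is shown to be sharp only for separated frequencies and in terms of the subspace error. In terms of $\bfeta$, we do not know the best dependence on $\beta$. The lower bound for individual configurations concerns real amplitudes, and particular choices of phases may allow better accuracy.

\subsection{Literature review}

{\bf Separated frequencies.} Moitra \cite{Moitra} identified $2\pi/m$ as the transition between polynomial and exponential noise amplification, but his upper bounds for the matrix pencil method do not reach the minimax rate. The analysis of \cite{FLL} has been extended to several dimensions \cite{FL} and to Root-MUSIC \cite{HuberLi}, in both cases for a sufficiently large separation constant. The rate $m^{-3/2}$ for ESPRIT under white noise is obtained in \cite{DELZ}, up to logarithmic factors.

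{\bf Clustered frequencies.} The minimax rates are due to Batenkov, Goldman, and Yomdin \cite{BGY}. Perturbation bounds for the values of the MUSIC function appear in \cite{LiLiao}. Prony's method attains the optimal powers of $\Delta$ when the bandwidth is fixed \cite{KDB}. The closest result is the recent theorem of Huang and Liu \cite[Theorem 2.1]{HuangLiu} on ESPRIT, which improves \cite{LLF} and is displayed in Table \ref{tab:compare}. It has the optimal power of $m\Delta$, but for the same measure of noise it exceeds our bound by a factor $ms^2$. Its noise condition, $\epsilon\lesssim a_{\min}(m\Delta)^{2\lambda-2}/s$, admits some noise levels that ours excludes. At those levels its error bound is at least a constant multiple of $m\Delta$.

{\bf Sources of the techniques.} Rounding frequencies to a lattice and exploiting the signs in a partial fraction expansion goes back to work on Ingham's inequality at the critical gap \cite{Ingham,Mordell}. We add an average over lattices, in the spirit of spectral averaging. Splitting a set into separated classes and multiplying the resulting polynomials is an idea from \cite{MC}, and products like $\omega_j$ appear in the singular value estimates of \cite{LiLiao,Li}. The division argument in Lemma \ref{lem:harnack} is familiar from de Branges spaces \cite{dB}. Perturbing the Fourier basis rather than its span, as in Section \ref{sec:proofdet}, is also the key step in \cite{HuangLiu}. Our lower bound is an explicit version of the moment matching in \cite{BGY}.

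\subsection{Organization}

Sections \ref{sec:prelim} and \ref{sec:alg} give the setting and the algorithm. Section \ref{sec:main} states the results for deterministic and Gaussian noise, and Section \ref{sec:general} states the landscape theorem behind them. Section \ref{sec:landscape} develops the analytic tools, and Section \ref{sec:proofs} contains the remaining proofs.

\subsection{Notation}

We write $|u-v|$ for the distance on $\T$, and $\|\cdot\|$ for the Euclidean and spectral norms. The minimum separation is $\Delta=\Delta(\bfx)$, with $\Delta=2\pi$ for a single point. The extreme values of $|a_j|$ are $a_{\min}$ and $a_{\max}$. The set $I(m)$ consists of the $m$ numbers $-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2$. Constants $c,C>0$ may change from line to line. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on their subscripts.

\section{Preliminaries}\label{sec:prelim}

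\subsection{The landscape function}

Let $\bfphi(t)=m^{-1/2}[e^{ikt}]_{k\in I(m)}$. It is $2\pi$-periodic up to a sign, which plays no role. With $T(\bfy)=[y_{k-l}]_{k,l}\in\C^{m\times m}$, we have
\begin{equation}\label{eq:T}
\bfT:=T(\bfy)=m\sum_{j=1}^sa_j\bfphi(x_j)\bfphi(x_j)^*,\qquad \tilde\bfT:=T(\tilde\bfy)=\bfT+T(\bfeta).
\end{equation}
Let $\bfU$ be the span of the vectors $\bfphi(x_j)$, and let $\tilde\bfU$ be another subspace of dimension $s$. Denote the orthogonal projections onto their complements by $\bfQ$ and $\tilde\bfQ$. Set
\[
\bfv=\bfQ\bfphi,\qquad\tilde\bfv=\tilde\bfQ\bfphi,\qquad q=\|\bfv\|^2,\qquad\tilde q=\|\tilde\bfv\|^2.
\]
We call $q$ and $\tilde q$ the landscape functions. The subspace error and its local versions are
\[
\vartheta=\|\tilde\bfQ-\bfQ\|=\|\tilde\bfQ(\bfI-\bfQ)\|,\qquad\vartheta_j=\|\tilde\bfv(x_j)\|\le\vartheta.
\]
We use two known results.

\begin{proposition}[{\cite{AB}; see \cite[Proposition 2.1]{FLL}}]\label{prop:sieve}
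If $\beta>1$ and $\Delta(\bfx)\ge2\pi\beta/m$, then for all $\bfc\in\C^s$,
\[
(1-\beta^{-1})\|\bfc\|^2\le\Big\|\sum_jc_j\bfphi(x_j)\Big\|^2\le(1+\beta^{-1})\|\bfc\|^2.
\]
\end{proposition}

\begin{proposition}[{\cite[Lemmas 5.7 and 5.8]{FLL}}]\label{prop:noise}
For $p\in[1,\infty]$ we have $\|T(\bfeta)\|\le2m^{1-1/p}\|\bfeta\|_p$. If $\bfeta\sim\mathcal N(0,\bfSigma)$ is complex Gaussian with diagonal $\bfSigma$, then $\P\{\|T(\bfeta)\|\ge u\}\le2me^{-u^2/(2\tr\bfSigma)}$ for all $u\ge0$.
\end{proposition}

\subsection{Regular configurations}

The following is a form of Rayleigh regularity \cite{Donoho,MC}.

\begin{definition}\label{def:regular}
Let $\lambda\ge1$ be an integer and $\beta>1$. A set $\bfx\subset\T$ is {\it $(\lambda,\beta)$-regular} if it can be partitioned into at most $\lambda$ classes, each with minimum separation at least $2\pi\beta\lambda/m$.
\end{definition}

Regularity implies $s\le m/\beta<m$. There are three examples to keep in mind.
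\begin{enumerate}[(a)]\itemsep0pt
\item For $\lambda=1$, it is the condition $\Delta\ge2\pi\beta/m$.
\item A union of clumps that have at most $\lambda$ points each and are $2\pi\beta\lambda/m$ apart is regular, whatever the geometry inside the clumps.
\item Every set with $s<m$ is $(s,1+1/s)$-regular.
\end{enumerate}
We describe the local geometry and the effective signal strength by
\[
\Pi(t)=\prod_k\min\{1,m|t-x_k|\},\qquad\omega_j=\prod_{k\ne j}\min\{1,m|x_j-x_k|\},
\]
\[
\delta_j=\min\Big\{1,\ \min_{k\ne j}m|x_j-x_k|\Big\},\qquad S=\min_j|a_j|\,\omega_j^2\delta_j.
\]
When $\lambda=1$, we have $\omega_j=\delta_j=1$ and $S=a_{\min}$. Finally, set
\begin{equation}\label{eq:kappa}
\tau=1-1/\beta,\qquad\kappa_1=\tau\sqrt{\log(e/\tau)},\qquad\kappa=\kappa_1^\lambda.
\end{equation}
Note that $\kappa_1^2\le\tau<1$.

\section{Gradient-MUSIC algorithm}\label{sec:alg}

Inside a clump, the wells of $\tilde q$ are shallow and their curvatures can differ by orders of magnitude. Algorithm \ref{alg} therefore makes two changes to the algorithm of \cite{FLL}. It detects wells by a sign change of $\tilde q\,'$, and it scales the step in each well by the curvature at the initial point. For separated frequencies, the original scan and a constant step also work, see Remark \ref{rem:original}.

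\begin{algorithm}[h]
\caption{Gradient-MUSIC}\label{alg}
{\bf Input:} data $\tilde\bfy$, sparsity $s$, a uniform grid on $\T$ of spacing $h$, and a number of iterations $n$.
\begin{enumerate}\itemsep0pt
\item Let $\tilde\bfU$ be the leading $s$-dimensional left singular space of $\tilde\bfT$.
\item Mark each grid point $u$ with $\tilde q\,'(u)<0\le\tilde q\,'(u+h)$. Keep the $s$ marked points $u_1,\dots,u_s$ at which $\tilde q$ is smallest.
\item Starting from $t_0=u_j$, iterate $t_{k+1}=t_k-\tilde q\,'(t_k)/\tilde q\,''(u_j)$, and set $\hat x_j=t_n$.
\item Let $\{\hat\bfw_j\}$ be the basis dual to $\{\bfphi(\hat x_j)\}$ in its span, and set $\hat a_j=\hat\bfw_j^*\tilde\bfT\hat\bfw_j/m$.
\end{enumerate}
\end{algorithm}

Step 4 is the quadratic amplitude estimator of \cite{FLL}. For fixed $\lambda$ and $\beta$, a grid of $O(m+1/\Delta)$ points will suffice, however small the noise is. We always index the output to match $\bfx$.

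\section{Main results: optimality for all configurations}\label{sec:main}

\subsection{Deterministic perturbations}

\begin{theorem}\label{thm:det}
For each $\lambda\ge1$ and $\beta>1$, there are $c,C>0$ depending only on $\lambda$ and $\beta$ with the following property. Let $\bfx$ be $(\lambda,\beta)$-regular, let $\epsilon>0$, and suppose
\begin{equation}\label{eq:noise}
\|T(\bfeta)\|/m\le\epsilon\le cS.
\end{equation}
Then exactly $s$ singular values of $\tilde\bfT$ exceed $\epsilon m$. If $h\le c\min\{\Delta,1/m\}$ and $n\ge\log_2(a_{\max}/\epsilon)$, then for every $j$ the output of Algorithm \ref{alg} satisfies
\[
|\hat x_j-x_j|\le\frac{C\epsilon}{m|a_j|\omega_j^2},\qquad|\hat a_j-a_j|\le\frac{C\epsilon}{\omega_j^2\delta_j}.
\]
\end{theorem}

The theorem is proved in Section \ref{sec:proofdet}. Its first assertion shows that $s$ need not be known if $\epsilon$ is. In particular, if $\Delta\ge2\pi\beta/m$ and $\|\bfeta\|_p\le c\,a_{\min}m^{1/p}$, then Proposition \ref{prop:noise} gives
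\[
|\hat x_j-x_j|\lesssim_\beta\frac{\|\bfeta\|_p}{|a_j|\,m^{1+1/p}},\qquad|\hat a_j-a_j|\lesssim_\beta\frac{\|\bfeta\|_p}{m^{1/p}}.
\]
This extends \cite[Theorem 4.1]{FLL} from $\beta=4$ to all $\beta>1$ and to arbitrary amplitudes.

\subsection{Stochastic noise}

For Gaussian noise with diagonal covariance, the first inequality in \eqref{eq:noise} holds with probability at least $1-\zeta$ for $\epsilon=m^{-1}\sqrt{2\tr(\bfSigma)\log(2m/\zeta)}$. This extends \cite[Theorem 4.2]{FLL} in the same way. For white noise, the logarithm of $m$ can be removed from the frequency error.

\begin{theorem}\label{thm:gauss}
Let $\bfx$ be $(\lambda,\beta)$-regular, $\bfeta\sim\mathcal N(0,\sigma^2\bfI)$, and $0<\zeta<1/2$. There are $c,C>0$ depending only on $\lambda$ and $\beta$ such that the following holds. If $\sigma\log(2m/\zeta)\le cS\sqrt m$, $h\le c\min\{\Delta,1/m\}$, and $n\ge\log_2(a_{\max}\sqrt m/\sigma)$, then for each $j$, with probability at least $1-2\zeta$,
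\[
|\hat x_j-x_j|\le\frac{C\sigma\sqrt{\log(1/\zeta)}}{m^{3/2}|a_j|\omega_j^2}.
\]
\end{theorem}

\subsection{Minimax rates}

\begin{theorem}\label{thm:lower}
Let $\bfx$ be $(\lambda,\beta)$-regular, let $\bfa$ be real, and fix $j$. Suppose $0<\epsilon\le cS$ for a small enough $c=c(\lambda)$. There is a signal $(\bfx',\bfa')$ with $s$ frequencies and samples $\bfy'$ such that $m|x_k'-x_k|\le\delta_k/4$ and $|a_k'-a_k|\le|a_k|/2$ for all $k$, and
\[
\|\bfy'-\bfy\|_\infty\le\epsilon,\qquad|x_j'-x_j|\ge\frac{\epsilon}{2m|a_j|\omega_j^2}.
\]
If $\delta_j<1$ and all other frequencies within $1/m$ of $x_j$ lie on one side of it, then also $|a_j'-a_j|\ge\epsilon/(4\omega_j^2\delta_j)$.
\end{theorem}

The two signals can produce identical noisy data, so every method makes at least half of this error on one of them. Thus the frequency bound in Theorem \ref{thm:det} is optimal for each $\bfx$ and $j$. The noise condition is also natural: at $\epsilon=cS$, some $x_j$ is already uncertain by a fixed fraction of $\delta_j/m$.

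For white noise, take $\epsilon=\sigma/(2\sqrt m)$. The two data distributions have Kullback--Leibler divergence at most $1/2$, and hence total variation distance at most $1/2$. So the rate in Theorem \ref{thm:gauss} is optimal for fixed $\zeta<1/8$.

\begin{corollary}\label{cor:minimax}
Let $m\ge\beta\lambda$, $a_0>0$, and $p\in[1,\infty]$. Let $\delta=1$ if $\lambda=1$, and $0<\delta\le1/(2\lambda)$ otherwise. Consider all signals with $(\lambda,\beta)$-regular frequencies, $\Delta\ge\delta/m$, and $a_{\min}\ge a_0$, and all noise with $\|\bfeta\|_p\le\epsilon m^{1/p}$, where $\epsilon\le c(\lambda,\beta)\,a_0\delta^{2\lambda-1}$. Up to constants depending on $\lambda$ and $\beta$, the minimax frequency and amplitude errors are
\[
\frac{\epsilon}{a_0\,m\,\delta^{2\lambda-2}}\qquad\text{and}\qquad\frac{\epsilon}{\delta^{2\lambda-1}}.
\]
Gradient-MUSIC, with $h$ and $n$ as in Theorem \ref{thm:det}, attains both.
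\end{corollary}

\section{General theory and framework}\label{sec:general}

In this section $\tilde\bfU$ is an arbitrary subspace of dimension $s$. Let $d_j=\|\bfv'(x_j)\|$, so that $q''(x_j)=2d_j^2$. Define the relative subspace error
\[
\Theta=\frac1\kappa\max\Big\{\vartheta,\ \max_j\frac{\vartheta_j}{\omega_j\delta_j}\Big\}.
\]
For $\lambda=1$, this is simply $\vartheta/\kappa$.

\begin{theorem}[Landscape analysis]\label{thm:landscape}
There are $c_0,c_1,C>0$ depending only on $\lambda$ such that the following holds. Suppose $\bfx$ is $(\lambda,\beta)$-regular and $\Theta\le c_0$. Then there are intervals $B_j=[x_j-R_j,x_j+R_j]$, with $c_1\min\{\delta_j,\kappa\}\le mR_j\le\delta_j/4$, and critical points $\tilde x_j\in B_j$ of $\tilde q$ with these properties.
\begin{enumerate}[{\rm(a)}]\itemsep0pt
\item $d_j\ge c_1\kappa\omega_jm$ and $|\tilde x_j-x_j|\le2\vartheta_j/d_j\le R_j/4$.
\item $\frac53d_j^2\le\tilde q\,''\le\frac73d_j^2$ on $B_j$, and $\|\tilde\bfv'(x_j)-\bfv'(x_j)\|\le C\Theta d_j$.
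\item $\tilde q(\tilde x_j)\le(c_1\kappa/2)^2$, while $\tilde q(t)\ge(c_1\kappa)^2$ at every other critical point $t$ with $\tilde q\,''(t)\ge0$.
\item If $\lambda=1$, then $\tilde q\ge(c_1\kappa)^2$ everywhere outside $\bigcup_jB_j$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Performance guarantee]\label{thm:grad}
Under the assumptions of Theorem \ref{thm:landscape}, let $h\le\frac14c_1\min\{\Delta,\kappa/m\}$. Steps 2 and 3 of Algorithm \ref{alg} return $\hat\bfx$ with $|\hat x_j-\tilde x_j|\le2^{-n}h$ for all $j$. In particular, if $\Delta\ge2\pi\beta/m$ and $\vartheta\le c_0\kappa_1$, then for a universal $C$,
\[
\max_j|\hat x_j-x_j|\le\frac{C\vartheta}{\kappa_1m}+2^{-n}h.
\]
\end{theorem}

\begin{remark}\label{rem:original}
For $\lambda=1$, the original algorithm of \cite{FLL} also converges to the points $\tilde x_j$. Use the same grid, the threshold $(c_1\kappa)^2$, and the step size $1/m^2$. By (b)--(d), the grid points below the threshold form one cluster in each $B_j$. Since $\tilde q\,''\le m^2$ by Bernstein's inequality, the iterates move monotonically toward $\tilde x_j$, and their error contracts by the factor $1-c_1^2\kappa^2$ or better.
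\end{remark}

The dependence on $\beta$ cannot be improved.

\begin{theorem}[Sharpness]\label{thm:sharp}
For every $\beta>1$, there are arbitrarily large $m$ and sets $\bfx\ni0$ with $\Delta\ge2\pi\beta/m$ that have the following property. For each $0<u\le1/m$, there is a subspace $\tilde\bfU$ of dimension $s$ with $\vartheta\lesssim\kappa_1mu$ and $\tilde q(u)=0$.
\end{theorem}

Thus a global minimum of $\tilde q$ can lie at distance at least $c\vartheta/(\kappa_1m)$ from $\bfx$. Taking $u=1/m$ shows that Theorem \ref{thm:landscape} fails once $\vartheta$ is allowed to be a large multiple of $\kappa_1$.

\section{Landscape analysis}\label{sec:landscape}

\subsection{Band-limited functions with prescribed zeros}

\begin{lemma}\label{lem:line}
Let $0<\gamma\le1/2$. Let $X\subset\R\setminus\{0\}$ be a nonempty finite set whose points are at least $1$ apart, and put $d=\min\{1/2,\dist(0,X)\}$. There is $f\in L^2(\R)$ with spectrum in $[-\pi(1+2\gamma),\pi(1+2\gamma)]$ such that
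\[
f=0\ \text{on }X,\qquad|f(0)|\gtrsim\gamma d,\qquad\|f\|_{L^2}^2\lesssim1/\log(1/\gamma).
\]
\end{lemma}

\begin{proof}
{\it Step 1: partial fractions.} Let $E\subset\R\setminus\{0\}$ be a finite union of disjoint compact intervals. Discard those that are single points. Let $u_i$ be the endpoint of the $i$-th interval nearer to $0$, and $v_i$ the other endpoint. The function $r_i(z)=(1-z/v_i)/(1-z/u_i)$ is positive at real points outside the $i$-th interval. Therefore
\begin{equation}\label{eq:partial}
H_E(z):=\frac1z\prod_ir_i(z)=\frac1z-\sum_i\frac{c_i}{z-u_i},\qquad c_i=\Big(1-\frac{u_i}{v_i}\Big)\prod_{k\ne i}r_k(u_i)>0.
\end{equation}
Multiplying by $z$ and letting $z\to\infty$ gives $\sum_ic_i=1-\prod_iu_i/v_i\le1$. For $0<z<u_k$, we also have
\begin{equation}\label{eq:rint}
r_k(z)=\exp\int_{u_k}^{v_k}\Big(\frac1{y-z}-\frac1y\Big)dy.
\end{equation}

{\it Step 2: rounding to a random lattice.} By reflection, assume that a point of $X$ nearest to $0$ is positive. Then the positive points of $X$ are at least $d$, and the negative ones are at most $d-1$. Let $\nu$ be uniformly distributed on $[1,1+\gamma]$. The points of the lattice $d+\Z/\nu$ adjacent to $0$ are $d>0$ and $d-1/\nu\in[d-1,0)$.

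Round each $x\in X$ toward $0$ to a lattice point $x^*$. The closed intervals between $x^*$ and $x$ have length less than $1$, are pairwise disjoint, and avoid $0$. Let $E$ be their union, and define
\[
f_\nu(z)=\sin(\pi\nu(z-d))\,\sin(\pi\gamma z)\,H_E(z),\qquad f=\E f_\nu.
\]
The sines cancel the poles of $H_E$, and $f_\nu$ vanishes on $X$. Since $\pi\nu d\le3\pi/4$, we have $f_\nu(0)=-\pi\gamma\sin(\pi\nu d)\le-c\gamma d$. By \eqref{eq:partial},
\begin{align*}
f_\nu(z)&=\sin(\pi\nu(z-d))\Big[\frac{\sin\pi\gamma z}z-\sum_ic_i\frac{\sin\pi\gamma z-\sin\pi\gamma u_i}{z-u_i}\Big]+g_\nu(z),\\
g_\nu(z)&=\sum_i\pm\,c_i\sin(\pi\gamma u_i)\frac{\sin\pi\nu(z-u_i)}{z-u_i}.
\end{align*}
This shows that the spectrum is as claimed. The bracket has $L^2$ norm $O(\sqrt\gamma)$. By Plancherel's theorem, the inner product of $\sin(\pi\nu(z-u))/(z-u)$ and $\sin(\pi\nu'(z-u'))/(z-u')$ is $O(1/(1+|u-u'|))$.

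Let $\Lambda$ be the expectation of the measure that puts mass $c_i\min\{1,\gamma|u_i|\}$ at $u_i$. Its total mass is at most $1$. With $b=\gamma^{-1/4}$, we get
\[
\|\E g_\nu\|_{L^2}^2\lesssim\iint\frac{d\Lambda(u)\,d\Lambda(u')}{1+|u-u'|}\le\sup_{x\in\R}\Lambda([x-b,x+b])+\frac1b.
\]
It remains to prove that
\begin{equation}\label{eq:ball}
\Lambda([x-b,x+b])\lesssim1/\log(1/\gamma)\quad\text{for all }x\in\R.
\end{equation}

{\it Step 3: proof of \eqref{eq:ball}.} We may assume that $\gamma$ is smaller than a universal constant. If $|x|<b^2$, then the left side is at most $2\sqrt\gamma$. Let $x\ge b^2$; the case $x\le-b^2$ is symmetric.

Put $W=[x+2b,x+b^2]$ and apply Step 1 to $E\cup W$. An interval of $E$ with $|u_i-x|\le b$ is still a component of this larger set. By \eqref{eq:rint}, its coefficient is multiplied by
\[
\exp\int_{W\setminus E}\frac{u_i\,dy}{y(y-u_i)}\ge\exp\Big(\frac16\int_{W\setminus E}\frac{dy}{y-x}\Big),
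\]
because $u_i/y\ge1/4$ and $y-u_i\le\frac32(y-x)$. The new coefficients also sum to at most $1$. Hence
\begin{equation}\label{eq:mass}
\sum_{|u_i-x|\le b}c_i\le\exp\Big(-\frac16\int_{W\setminus E}\frac{dy}{y-x}\Big).
\end{equation}

Fill $W$ from the left with consecutive blocks $B=[y,y+3]$. Give each the weight $w_B=1/(y+3-x)$, so that $L:=\sum_Bw_B\gtrsim\log(1/\gamma)$. By convexity, the right side of \eqref{eq:mass} is at most $\sum_B(w_B/L)\,e^{-L|B\setminus E|/6}$.

If $X$ does not meet $[y+1,y+3]$, then $(y+1,y+2)\subset B\setminus E$, so $|B\setminus E|\ge1$. Otherwise fix $v\in X\cap[y+1,y+3]$. Then $(v-1,v^*)\subset B\setminus E$, so $|B\setminus E|$ is at least one minus the fractional part of $\nu(v-d)$. The variable $\nu(v-d)$ is uniform on an interval of length at least $\gamma x$, so its fractional part has density at most $1+1/(\gamma x)$. In both cases,
\[
\E\,e^{-L|B\setminus E|/6}\le\frac6L\Big(1+\frac1{\gamma x}\Big).
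\]
Finally, $\min\{1,\gamma u_i\}\le2\min\{1,\gamma x\}$ for $|u_i-x|\le b$. So the left side of \eqref{eq:ball} is at most $24/L$.
\end{proof}

\subsection{Landscape function associated with a Fourier subspace}

\begin{lemma}\label{lem:lower}
If $\bfx$ is $(\lambda,\beta)$-regular, then for all $t\in\T$ and $\bfc\in\C^s$,
\[
\|\bfv(t)\|\gtrsim_\lambda\kappa\,\Pi(t),\qquad\Big\|\sum_jc_j\bfphi(x_j)\Big\|^2\gtrsim_\lambda\kappa^2\sum_j\omega_j^2|c_j|^2.
\]
\end{lemma}

\begin{proof}
We first prove the first inequality for $\lambda=1$. We may assume that $\beta\le2$ and $t\notin\bfx$. Put $\gamma=(\beta-1)/2$ and $\ell=2\pi\beta/m$. Apply Lemma \ref{lem:line} to an increasing sequence of finite sets that exhausts $(\bfx-t+2\pi\Z)/\ell$, and pass to a weak limit in $L^2$. Point evaluations are weakly continuous on band-limited functions. After rescaling, we obtain a function $f(z)=\int_{-m/2}^{m/2}g(\xi)e^{iz\xi}d\xi$ that vanishes on $\bfx+2\pi\Z$ and satisfies
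\[
|f(t)|\gtrsim\gamma\min\{1,m\dist(t,\bfx)\},\qquad\|g\|_{L^2}^2\lesssim\frac1{m\log(1/\gamma)}.
\]
For $|\xi|\le1/2$, let $F_\xi(z)=\sum_{k\in I(m)}g(k+\xi)e^{ikz}$. Then $f(z)=\int_{-1/2}^{1/2}e^{iz\xi}F_\xi(z)\,d\xi$. Up to sign, the numbers $f(x_j+2\pi l)$ for $l\in\Z$ are the Fourier coefficients of $\xi\mapsto e^{ix_j\xi}F_\xi(x_j)$. So $F_\xi$ vanishes on $\bfx$ for almost every $\xi$, which gives $|F_\xi(t)|^2\le m\,q(t)\sum_k|g(k+\xi)|^2$. Integrating yields $|f(t)|^2\le m\,q(t)\|g\|_{L^2}^2$, and therefore
\begin{equation}\label{eq:one}
\|\bfv(t)\|\gtrsim\kappa_1\min\{1,m\dist(t,\bfx)\}.
\end{equation}

Now let $\lambda$ be arbitrary and put $N=\lceil m/\lambda\rceil$, so that $\lambda(N-1)\le m-1$. Index steering vectors from $0$, which only multiplies them by unimodular scalars. Let $\bfphi_N$ be the steering vector in $\C^N$. Define $\bfB\colon\C^m\to(\C^N)^{\otimes\lambda}$ by
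\[
(\bfB\bfu)_{k_1,\dots,k_\lambda}=\sqrt{m/N^\lambda}\;u_{k_1+\dots+k_\lambda}.
\]
Then $\bfB\bfphi(t)=\bfphi_N(t)^{\otimes\lambda}$ and $\|\bfB\|^2\le m/N\le\lambda$.

Let $\bfQ_i$ project onto the orthogonal complement of the vectors $\bfphi_N(x)$ with $x$ in the $i$-th class, with $\bfQ_i=\bfI$ for an empty class. Each class is $2\pi\beta/N$-separated, so \eqref{eq:one} applies to it in dimension $N$. The operator $(\bfQ_1\otimes\dots\otimes\bfQ_\lambda)\bfB$ annihilates $\bfU$. Hence
\[
\sqrt\lambda\,\|\bfv(t)\|\ge\prod_i\|\bfQ_i\bfphi_N(t)\|\gtrsim_\lambda\kappa\,\Pi(t).
\]
For the second inequality, apply $(\bfI\otimes\bfQ_2\otimes\dots\otimes\bfQ_\lambda)\bfB$ to $\sum_jc_j\bfphi(x_j)$. The result is $\sum c_j\bfphi_N(x_j)\otimes\bfb_j$, where the sum runs over the first class and $\|\bfb_j\|\gtrsim_\lambda\kappa_1^{\lambda-1}\omega_j$. Applying Proposition \ref{prop:sieve} in each coordinate of the second factor, its squared norm is at least $\tau\sum|c_j|^2\|\bfb_j\|^2$. Use $\tau\ge\kappa_1^2$, repeat for the other classes, and add.
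\end{proof}

\subsection{A Harnack inequality}\label{sec:harnack}

It is now convenient to use {\it scaled units}, in which all frequencies are multiplied by $m$. Thus $\bfphi(z)=m^{-1/2}[e^{ikz/m}]_{k\in I(m)}$ for $z\in\C$, and $\|\bfphi^{(l)}(z)\|\le2^{-l}e^{|\operatorname{Im}z|/2}$. We regard $\bfx$ as a $2\pi m$-periodic subset of $\R$, and $\Pi(z)=\prod_{x\in\bfx}\min\{1,|z-x|\}$. By regularity, an interval of length $6$ contains at most $\lambda$ frequencies. In this subsection and in Section \ref{sec:prooflandscape}, constants depend only on $\lambda$.

For $t\in\R$, let
\begin{equation}\label{eq:P}
J=\{j:|x_j-t|<1\},\qquad P(z)=\prod_{j\in J}(z-x_j).
\end{equation}
Then $|P(t)|=\Pi(t)$, $|P'(x_j)|\ge\omega_j$ for $j\in J$, and $\Pi(z)\le|P(z)|\le3^\lambda\Pi(z)$ for $|z-t|\le1/2$.

The function $\mu(t)=\|\bfv(t)\|/\Pi(t)$ extends continuously to $\R$, with $\mu(x_j)=d_j/\omega_j$. Lemma \ref{lem:lower} gives $\mu\ge\kappa_0$ for some $\kappa_0\asymp_\lambda\kappa$. Put $\rho(t)=(\kappa_0/\mu(t))^{1/\lambda}\le1$, and note that
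\begin{equation}\label{eq:murho}
\kappa_0=\mu\rho^\lambda\le\mu\rho.
\end{equation}

\begin{lemma}\label{lem:harnack}
If $t\in\R$ and $z\in\C$ satisfy $|z-t|\le\rho(t)/8$, then $\|\bfv(z)\|\le C\mu(t)\Pi(z)$.
\end{lemma}

\begin{proof}
By continuity, we may assume $t\notin\bfx$. Let $\mathcal V$ be the Hilbert space of functions $F=\bfc^*\bfphi$ with $\bfc\perp\bfU$, normed by $\|F\|=\|\bfc\|$. Up to a fixed exponential factor, these are the polynomials in $e^{iz/m}$ of degree less than $m$ that vanish on $\bfx$. We have
\[
\|\bfv(z)\|=\max\{|F(z)|:F\in\mathcal V,\ \|F\|=1\}.
\]
Let $K$ attain this maximum at $z=t$. It is unique up to a unimodular factor, and every $F\in\mathcal V$ orthogonal to $K$ vanishes at $t$.

Let $D(z)=m(e^{iz/m}-e^{it/m})$. If $F\in\mathcal V$ and $F(t)=0$, then $F/D\in\mathcal V$. Each coefficient of $mF/D$ is a partial sum of the coefficients of $F$ with unimodular weights, so $\|F/D\|\le\|F\|$. Thus every $F\in\mathcal V$ can be written as $F=\alpha K+DF_1$, where $F_1\in\mathcal V$ and $|\alpha|,\|F_1\|\le\|F\|$. We iterate this identity. Since $|D(z)|\le1/2$ for $|z-t|\le1/4$, we obtain $|F(z)|\le2\|F\||K(z)|$ there. That is,
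\begin{equation}\label{eq:scalar}
|K(z)|\le\|\bfv(z)\|\le2|K(z)|\qquad\text{for }|z-t|\le1/4.
\end{equation}

Next, the polynomial corresponding to $K$ has $m-1$ roots on the unit circle. Indeed, reflecting a root across the circle by a Blaschke factor, or multiplying a polynomial of lower degree by the variable, would produce a second maximizer. So $K(z)$ is a constant multiple of $\prod_{i=1}^{m-1}\sin((z-y_i)/2m)$ with real $y_i$, among which are the $x_j$ for $j\in J$.

Put $G=K/P$ on the disc $|z-t|\le1/4$. The modulus of each sine is at least its modulus at $\operatorname{Re}z$. For $j\in J$, the quotient $|\sin((z-x_j)/2m)/(z-x_j)|$ is comparable to $1/m$ on the disc. Together with \eqref{eq:scalar}, this gives
\[
|G(z)|\ge c|G(\operatorname{Re}z)|\ge c'\kappa_0,\qquad |G(t)|=\mu(t),
\]
where $0<c'\le1$. Hence $\log(|G|/(c'\kappa_0))$ is harmonic and nonnegative. For $|z-t|\le1/8$, Harnack's inequality gives
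\[
|G(z)|\le\mu(t)\exp\Big(16|z-t|\log\frac{\mu(t)}{c'\kappa_0}\Big).
\]
Since $\rho\log(\mu/\kappa_0)=\lambda\rho\log(1/\rho)\le\lambda$, the exponent is bounded for $|z-t|\le\rho(t)/8$. Now use \eqref{eq:scalar} again.
\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:landscape}}\label{sec:prooflandscape}

We work in scaled units.

{\it Step 1: a local representation.} Fix $t\in\R$, with $J$ and $P$ as in \eqref{eq:P}. Lagrange interpolation at the nodes $x_j$, $j\in J$, gives
\[
\bfphi(z)=P(z)\Big(\bfpsi(z)+\sum_{j\in J}\frac{\bfphi(x_j)}{P'(x_j)(z-x_j)}\Big),
\]
where $\bfpsi(z)$ is the divided difference of $\bfphi$ at these nodes and $z$. The Hermite--Genocchi formula shows that $\|\bfpsi(z)\|\le2$ for $|z-t|\le1$ and that $\|\bfpsi(t)\|\le1$. Applying $\bfQ$ and $\tilde\bfQ$, we get $\bfv=P\bfg$ and $\tilde\bfv=P\tilde\bfg$, where $\bfg=\bfQ\bfpsi$ and
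\begin{equation}\label{eq:rep}
\tilde\bfg=\bfg+(\tilde\bfQ-\bfQ)\bfpsi+\sum_{j\in J}\frac{\bfb_j}{z-x_j},\qquad\|(\tilde\bfQ-\bfQ)\bfpsi\|\le2\Theta\kappa,\qquad\|\bfb_j\|\le\Theta\kappa\delta_j.
\end{equation}
In particular, $\mu(t)=\|\bfg(t)\|\le1$, and so $\rho(t)\ge\kappa_0$.

{\it Step 2: the wells.} Take $t=x_j$ and put $r_j=\min\{\delta_j,\rho(x_j)\}/8$. Since $\delta_j\rho(x_j)\le8r_j$, inequality \eqref{eq:murho} gives
\begin{equation}\label{eq:key}
\kappa\delta_j\le C\mu(x_j)r_j,\qquad\text{that is,}\qquad\kappa\omega_j\delta_j\le Cd_jr_j.
\end{equation}
On the circle $|z-x_j|=r_j$, we have $|P(z)|\le C\omega_jr_j$, and $|z-x_k|\ge\delta_k/2$ for $k\in J\setminus\{j\}$. By \eqref{eq:rep}, \eqref{eq:key}, and Lemma \ref{lem:harnack},
\[
\|\tilde\bfv-\bfv\|\le C\Theta\kappa\omega_j\delta_j\le C\Theta d_jr_j,\qquad\|\bfv\|\le Cd_jr_j.
\]
By the maximum principle, these bounds also hold inside the circle. Cauchy's estimates give $\|\tilde\bfv'(x_j)-\bfv'(x_j)\|\le C\Theta d_j$, and $\|\tilde\bfv''\|\le Cd_j/r_j$ within distance $r_j/2$ of $x_j$.

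Let $R_j=c_2r_j$ with $c_2\le1/2$. On $B_j$, we get
\[
\|\tilde\bfv'-\bfv'(x_j)\|\le C(\Theta+c_2)d_j,\qquad\|\tilde\bfv\|\,\|\tilde\bfv''\|\le C(\Theta+c_2)d_j^2.
\]
Fix $c_2$ and take $c_0$ small enough that these bounds are at most $d_j/20$ and $d_j^2/20$. Since $\tilde q\,''=2\|\tilde\bfv'\|^2+2\operatorname{Re}\tilde\bfv^*\tilde\bfv''$, part (b) follows.

Also, $|\tilde q\,'(x_j)|\le2.1\vartheta_jd_j$, and \eqref{eq:key} gives $2\vartheta_j/d_j\le C\Theta r_j\le R_j/4$ after decreasing $c_0$. So $\tilde q\,'$ has a unique zero $\tilde x_j$ in $B_j$, and $|\tilde x_j-x_j|\le2\vartheta_j/d_j$. With $d_j\ge\kappa_0\omega_j$, this proves (a). Convexity gives $\tilde q(\tilde x_j)\le\tilde q(x_j)\le(c_0\kappa)^2$.

{\it Step 3: outside the wells.} Let $t$ lie outside every $B_j$, and write $\mu=\mu(t)$, $\rho=\rho(t)$, and $\ell=\dist(t,\bfx)$. We claim that
\begin{equation}\label{eq:outside}
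\kappa\delta_j\le C\mu|t-x_j|\qquad\text{for all }j\in J.
\end{equation}
If $|t-x_j|>\rho/8$, this follows from \eqref{eq:murho}. Otherwise, Lemma \ref{lem:harnack} gives $\mu(x_j)\le C\mu$, and the claim follows from \eqref{eq:key} and $|t-x_j|>c_2r_j$.

By \eqref{eq:rep} and \eqref{eq:outside}, we have $\|\tilde\bfg(t)-\bfg(t)\|\le C\Theta\mu$. So $\mu/2\le\|\tilde\bfg(t)\|\le2\mu$ if $c_0$ is small. On the disc $|z-t|\le\rho/8$, the function $\bfg+(\tilde\bfQ-\bfQ)\bfpsi$ is bounded by $C\mu$, by Lemma \ref{lem:harnack}. We apply Cauchy's estimates to it and differentiate the remaining terms of \eqref{eq:rep} directly. This gives
\[
\|\tilde\bfg^{(l)}(t)\|\le C\mu\,(\rho^{-l}+\Theta\ell^{-l}),\qquad l=1,2.
\]
Suppose first that $\ell\le c_3\rho$, where $c_3<1$. Then $J$ is nonempty and
\[
(\log\tilde q)''(t)\le-\sum_{j\in J}\frac2{(t-x_j)^2}+2\,\frac{\|\tilde\bfg'\|^2+\|\tilde\bfg\|\|\tilde\bfg''\|}{\|\tilde\bfg\|^2}\le\frac{-2+C(c_3+\Theta)}{\ell^2}.
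\]
This is negative for small $c_3$ and $c_0$. If such a $t$ is a critical point, then $\tilde q\,''(t)<0$. If instead $\ell>c_3\rho$, then
\[
\|\tilde\bfv(t)\|=|P(t)|\,\|\tilde\bfg(t)\|\ge(c_3\rho)^\lambda\mu/2=c_3^\lambda\kappa_0/2.
\]
This proves (c), once we choose $c_1$ small and then $c_0\le c_1/2$.

Finally, let $\lambda=1$. If $J$ is empty, then $\|\tilde\bfv(t)\|\ge\mu/2\ge\kappa_0/2$. If $J=\{j\}$, then $\|\tilde\bfv(t)\|\ge\mu|t-x_j|/2\ge c\kappa$ by \eqref{eq:outside}. This proves (d).\qed

\subsection{Proof of Theorem \ref{thm:grad}}

We have $h\le R_j/4$ for every $j$. Let $u_j$ be the grid point with $u_j<\tilde x_j\le u_j+h$. The interval $[u_j,u_j+h]$ lies in $B_j$, so $u_j$ is marked. Since $\sqrt{\tilde q}$ is $(m/2)$-Lipschitz, part (c) of Theorem \ref{thm:landscape} gives $\tilde q(u_j)<(c_1\kappa)^2$.

Let $u$ be any other marked point, and let $t$ be the first zero of $\tilde q\,'$ in $(u,u+h]$. Then $\tilde q\,''(t)\ge0$ and $t$ is none of the $\tilde x_j$. So $\tilde q(u)\ge\tilde q(t)\ge(c_1\kappa)^2$. Thus Step 2 selects exactly $u_1,\dots,u_s$.

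Suppose $|t_k-\tilde x_j|\le h$. By the mean value theorem, there is $\xi\in B_j$ with
\[
t_{k+1}-\tilde x_j=\big(1-\tilde q\,''(\xi)/\tilde q\,''(u_j)\big)(t_k-\tilde x_j).
\]
By part (b), the factor has modulus at most $2/5$. Induction and part (a) complete the proof.\qed

\subsection{Proof of Theorem \ref{thm:det}}\label{sec:proofdet}

Constants now depend on $\lambda$ and $\beta$.

{\it The subspace.} Let $\{\bfw_j\}\subset\bfU$ be the basis dual to $\{\bfphi(x_j)\}$. Lemma \ref{lem:lower} and \eqref{eq:T} give
\begin{equation}\label{eq:dual}
\|\bfw_j\|\le C/\omega_j,\qquad\sigma_s(\bfT)\ge c\,m\min_j|a_j|\omega_j^2\ge c\,mS,\qquad\bfT\bfw_j=ma_j\bfphi(x_j).
\end{equation}
By Weyl's inequality, $\sigma_{s+1}(\tilde\bfT)\le\epsilon m<\sigma_s(\tilde\bfT)$ when $\epsilon/S$ is small. This is the first assertion. It also gives $\|\tilde\bfQ\tilde\bfT\|\le\epsilon m$, and hence $\|\tilde\bfQ\bfT\|\le2\epsilon m$. Therefore
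\begin{equation}\label{eq:thetas}
\vartheta=\|\tilde\bfQ\bfT\bfT^+\|\le\frac{C\epsilon}S,\qquad\vartheta_j=\frac{\|\tilde\bfQ\bfT\bfw_j\|}{m|a_j|}\le\frac{C\epsilon}{|a_j|\omega_j},\qquad\Theta\le\frac{C\epsilon}S.
\end{equation}

{\it The frequencies.} Theorems \ref{thm:landscape} and \ref{thm:grad} apply, and $2^{-n}h\le\epsilon/(ma_{\max})$. Together with \eqref{eq:thetas}, they give the bound for $|\hat x_j-x_j|$.

{\it The amplitudes.} We pass to scaled units and put $e_k=|\hat x_k-x_k|$. We have shown that
\begin{equation}\label{eq:ek}
|a_k|\omega_k^2e_k\le C\epsilon,\qquad\text{and hence}\qquad e_k\le C(\epsilon/S)\delta_k.
\end{equation}
For small $\epsilon/S$, we get $e_k\le\delta_k/4$, the set $\hat\bfx$ is $(\lambda,\frac{1+\beta}2)$-regular, and its weights are comparable to the $\omega_k$. So $\|\hat\bfw_j\|\le C/\omega_j$.

Fix $j$ and let $L(z)=\hat\bfw_j^*\bfphi(z)$. This function equals $1$ at $\hat x_j$ and vanishes at the other $\hat x_i$. By \eqref{eq:T},
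\begin{equation}\label{eq:amp}
|\hat a_j-a_j|\le|a_j|\,\big||L(x_j)|^2-1\big|+\sum_{k\ne j}|a_k||L(x_k)|^2+C\epsilon/\omega_j^2.
\end{equation}
Let $M_k=\max_{|z-x_k|\le2}|L(z)|$. By subharmonicity, $M_k^2$ is at most the integral of $|L|^2$ over the disc $|z-x_k|\le3$. These discs overlap at most $\lambda$ times, and $\int_0^{2\pi m}|L(u+iy)|^2du\le2\pi e^{|y|}\|\hat\bfw_j\|^2$. Therefore
\begin{equation}\label{eq:Mk}
\sum_kM_k^2\le C/\omega_j^2.
\end{equation}
Dividing out the zeros of $L$ and using the maximum principle gives
\begin{equation}\label{eq:zeros}
|L(z)|\le CM_k\prod_{i\ne j,\ |x_i-x_k|<1}|z-\hat x_i|\qquad\text{for }|z-x_k|\le2.
\end{equation}
For $k\ne j$, this yields $|L(x_k)|\le CM_ke_k\omega_k/\min\{1,|x_j-x_k|\}$. The square of the denominator is at least $\delta_j\delta_k$. By \eqref{eq:ek},
\[
|a_k||L(x_k)|^2\le C\,(|a_k|\omega_k^2e_k)\,\frac{e_k}{\delta_k}\,\frac{M_k^2}{\delta_j}\le\frac{C\epsilon M_k^2}{\delta_j}.
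\]
By \eqref{eq:Mk}, the sum in \eqref{eq:amp} is at most $C\epsilon/(\omega_j^2\delta_j)$.

For $k=j$, inequalities \eqref{eq:Mk} and \eqref{eq:zeros} give $|L|\le CM_j\omega_j\le C$ on the disc $|z-x_j|\le\delta_j$. Cauchy's estimate gives $|L(x_j)-L(\hat x_j)|\le Ce_j/\delta_j$. So the first term in \eqref{eq:amp} is at most $C|a_j|e_j/\delta_j\le C\epsilon/(\omega_j^2\delta_j)$.\qed

\subsection{Proof of Theorem \ref{thm:gauss}}

Put $\bfE=T(\bfeta)$ and $\epsilon=2\sigma\sqrt{\log(2m/\zeta)/m}$. By Proposition \ref{prop:noise}, we have $\|\bfE\|\le\epsilon m$ with probability at least $1-\zeta$, and we work on this event. The assumption on $\sigma$ implies \eqref{eq:noise} and $\epsilon^2/S\lesssim\sigma/\sqrt m$.

By \eqref{eq:dual},
\[
\tilde q\,'(x_j)=2\operatorname{Re}\frac{\tilde\bfv'(x_j)^*\big(\tilde\bfQ\tilde\bfT\bfw_j-\bfE\bfw_j\big)}{ma_j}.
\]
Let $\tilde\bfQ_r$ project onto the complement of the leading $s$-dimensional right singular space of $\tilde\bfT$, so that $\tilde\bfQ\tilde\bfT=\tilde\bfQ\tilde\bfT\tilde\bfQ_r$. The range of $\bfT^*$ is $\bfU$. So the first bound in \eqref{eq:thetas}, applied to the adjoints, gives $\|\tilde\bfQ_r\bfw_j\|\le C(\epsilon/S)\|\bfw_j\|$. Hence $\|\tilde\bfQ\tilde\bfT\bfw_j\|\le Cm(\epsilon^2/S)\|\bfw_j\|$.

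In the other term, we replace $\tilde\bfv'(x_j)$ by $\bfv'(x_j)$ using Theorem \ref{thm:landscape}(b). The result is
\[
|\tilde q\,'(x_j)|\le\frac{Cd_j\|\bfw_j\|}{|a_j|}\Big(|\xi_j|+\frac{\epsilon^2}S\Big),\qquad\xi_j:=\frac{\bfv'(x_j)^*\bfE\bfw_j}{m\,d_j\|\bfw_j\|}.
\]
Dividing by the lower bound $\frac53d_j^2$ for $\tilde q\,''$ gives
\[
|\tilde x_j-x_j|\le C\,\frac{|\xi_j|+\sigma/\sqrt m}{m|a_j|\omega_j^2}.
\]
Now $m\xi_j$ is a linear form in $\bfeta$ whose coefficients are the cross-correlation of two deterministic unit vectors in $\C^m$. By Young's inequality, the coefficient vector has norm at most $\sqrt m$. So $\xi_j$ is a centered complex Gaussian with variance at most $\sigma^2/m$, and $|\xi_j|\le\sigma\sqrt{\log(1/\zeta)/m}$ with probability at least $1-\zeta$. Theorem \ref{thm:grad} and the choice of $n$ complete the proof.\qed

\subsection{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:minimax}}

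We use scaled units and take $t=x_j$ in \eqref{eq:P}. For $k\in J$, put $b_k=\epsilon/(a_kP'(x_k)^2)$. Then $|b_k|\le c\delta_k$ and $|b_j|=\epsilon/(|a_j|\omega_j^2)$. Consider the real monic polynomial
\[
\tilde P(z)=P(z)\Big(1-\sum_{k\in J}\frac{b_k}{z-x_k}\Big).
\]
Between $x_k+b_k/2$ and $x_k+2b_k$, the terms of the sum with index other than $k$ total at most $2\lambda c<1/2$ in modulus. The expression in parentheses therefore changes sign there, and $\tilde P$ has a root $x_k'$ in that interval. These are all the roots of $\tilde P$. Set $a_k'=\epsilon/(P(x_k')\tilde P'(x_k'))$ for $k\in J$, and leave the other frequencies and amplitudes unchanged.

Since $\tilde P(x_k)=-b_kP'(x_k)$, we have $-a_k=\epsilon/(P'(x_k)\tilde P(x_k))$. It follows that $y_l'-y_l$ is $\epsilon$ times the divided difference of $z\mapsto e^{ilz/m}$ at the $2|J|$ roots of $P\tilde P$. For $|l|<m$, its modulus is at most $\epsilon/(2|J|-1)!\le\epsilon$. Also, $|x_j'-x_j|\ge|b_j|/2$, as required.

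The two formulas for the amplitudes give
\[
\frac{a_k'}{a_k}=\prod_{i\in J\setminus\{k\}}\Big(1+\frac{x_k'-x_k}{x_k-x_i}\Big)^{-1}\Big(1+\frac{x_k'-x_k}{x_k-x_i'}\Big)^{-1}.
\]
Each fraction on the right is $O(c)$, so $|a_k'-a_k|\le|a_k|/2$ for small $c$. Under the last assumption of the theorem, all the fractions for $k=j$ have the same sign, and one of them has modulus at least $|b_j|/(2\delta_j)$. Hence $|a_j'/a_j-1|\ge|b_j|/(4\delta_j)$. This proves the theorem.

For the corollary, we have $\omega_j\ge\delta^{\lambda-1}$ and $\delta_j\ge\delta$ throughout the class. The upper bounds follow from Theorem \ref{thm:det} and Proposition \ref{prop:noise}.

For the lower bounds, take $\lambda$ frequencies with spacing $2\delta/m$ and amplitudes $2a_0$. Apply Theorem \ref{thm:lower} at an endpoint, with $\epsilon/2$ in place of $\epsilon$. Both signals belong to the class, since every set of $\lambda$ points is regular when $m\ge\beta\lambda$. Their samples differ by at most $\epsilon m^{1/p}$ in $\ell^p$, so they can produce the same data. The triangle inequality for the matching distance gives the claim. When $\lambda=1$, the amplitude bound follows instead by changing the single amplitude by $\epsilon/2$.\qed

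\subsection{Proof of Theorem \ref{thm:sharp}}

It suffices to find $\bfx\ni0$ with
\begin{equation}\label{eq:flat}
\|\bfv(u)\|\lesssim\kappa_1mu\qquad\text{for }0<u\le1/m.
\end{equation}
Indeed, $\bfphi(u)$ is not orthogonal to $\bfU$, and we take $\tilde\bfU$ to be the span of $\bfphi(u)$ and $\bfU\cap\bfphi(u)^\perp$. This subspace has dimension $s$, and it satisfies $\tilde q(u)=0$ and $\vartheta=\|\bfv(u)\|$.

It also suffices to find one value of $m$, by a covering trick familiar from the large sieve \cite{Montgomery}. For an integer $M\ge1$, replace $m$ by $Mm$ and $\bfx$ by its preimage under $t\mapsto Mt$. Let $F_i(z)$ be an orthonormal basis of the polynomials of degree less than $m$ that vanish at the points $e^{ix_j}$. Then the polynomials $z^lF_i(z^M)$ with $0\le l<M$ form such a basis for the new set. So the new landscape function is $q(Mt)$, and both the separation condition and \eqref{eq:flat} are preserved.

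If $\beta-1$ is bounded below by a universal constant, take $\bfx=\{0\}$ and $m\ge\beta$. Otherwise, let $m=\lfloor1/(\beta-1)\rfloor$, which is large, and let $N=\lceil\log m\rceil$. Then $\kappa_1m\asymp\sqrt N$. Put
\[
\mathcal K=\big\{\lceil m/3\rceil+i\lfloor m/(3N)\rfloor:0\le i<N\big\}.
\]
Define an $m$-periodic sequence $D_k$ and points $z_k$, for $0\le k<m$, by
\[
D_0=0,\qquad D_k-D_{k-1}=\frac1m-\frac1N\mathbf 1_{\mathcal K}(k),\qquad z_k=\frac{2\pi}m(k+D_k).
\]
Let $\bfx=\{z_k:k\notin\mathcal K\}$. Each point of $\bfx$ lies at distance $2\pi(1+1/m)/m$ from the preceding $z_k$, so $\Delta\ge2\pi\beta/m$. We have $|D_k|\le1$. If $k$ and $k'$ are at cyclic distance $l\ge1$, then
\begin{equation}\label{eq:D}
|D_k-D_{k'}|\le1/N+7l/m\le l/2.
\end{equation}

Let $W(t)=\prod_k\sin((t-z_k)/2)$. We compare $2|W'(z_k)|$, factor by factor, with $\prod_{l=1}^{m-1}\sin(\pi l/m)$. By \eqref{eq:D}, the logarithm of their ratio is bounded in modulus by
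\[
C\sum_{l\le m/2}\frac{1/N+l/m}l\le C.
\]
Hence $|W'(z_k)|\asymp|W'(0)|$ for all $k$.

The function $\log|W(u)/\sin(u/2)|$ is concave on $[0,1/m]$, and its derivative at $0$ is $-\frac12\sum_{k\ne0}\cot(z_k/2)$. This sum vanishes for the unperturbed lattice. By \eqref{eq:D} and $|D_k|\le1$, it is therefore $O(\sum_lm/l^2)=O(m)$. So $|W(u)|\lesssim u|W'(0)|$ for $0<u\le1/m$.

Finally, trigonometric interpolation at the $m$ points $z_k$ gives
\[
\bfphi(u)=\sum_{k=0}^{m-1}\frac{W(u)}{2W'(z_k)\sin((u-z_k)/2)}\,\bfphi(z_k).
\]
The projection $\bfQ$ annihilates the terms with $k\notin\mathcal K$. The remaining $N$ nodes are a fixed distance from $u$, so their coefficients are $O(u)$. They are also $4\pi/m$-separated, so Proposition \ref{prop:sieve} gives $\|\bfv(u)\|\lesssim u\sqrt N$. This is \eqref{eq:flat}.\qed

\end{document}
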